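\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\renewcommand{\paragraph}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\Irr}{\mathsf{Irr}}
\newcommand{\Red}{\mathsf{Red}}
\newcommand{\Pat}{\mathrm{Pat}}
\newcommand{\lab}[1]{\langle #1\rangle}

\begin{document}

\title{Deciding Ordering Constraints\\ over Irreducible Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A saturation prover may skip a ground instance of an inference because it violates an ordering condition or because it contains a reducible term. We show that these two reasons can be tested together, exactly. Satisfiability of ordering constraints combined with irreducibility predicates and membership in regular tree languages is decidable, for every lexicographic path order with a total precedence and for every Knuth-Bendix order. The rewrite systems need not be left-linear. For path orders, this answers all three parts of Problem~89 of the RTA list of open problems, posed by Comon and Nieuwenhuis in 1998. It follows that reducibility can be added to the redundancy formulas of the partial redundancy calculus, and that one can decide whether all remaining instances of a partial clause can be demodulated by oriented equations.
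\end{abstract}

\section{Introduction}

Superposition provers restrict their search by a simplification order and by rewriting. Both restrictions concern ground instances, and each of them usually excludes only some instances of a clause. Hajdu, Kov\'acs and Voronkov~\cite{HKV} keep track of this by attaching to a clause a \emph{redundancy formula}, which describes instances known to be redundant. Their calculus PaRC omits an inference when such a formula holds in all its instances. The framework allows any relations on ground terms, but only equality and the order are used in~\cite{HKV}.

The obvious missing relation is reducibility. A redex may lie at any depth in the term substituted for a variable, so unification with subterms of the clause does not detect it. To use reducibility exactly, one has to solve ordering constraints over irreducible terms.

Ordering constraints alone are decidable for the lexicographic path order (LPO)~\cite{Comon90,Nie93} and for the Knuth-Bendix order (KBO)~\cite{KV}. Irreducibility alone is also decidable~\cite{Plaisted,CJ}. Comon and Nieuwenhuis~\cite{RTA89} asked whether LPO constraints remain decidable together with irreducibility by a rewrite system, with membership in a regular tree language, or with the absence of a symbol. To our knowledge, these questions have stayed open. We answer them positively, and we do the same for KBO.

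\paragraph{Motivating example.}
Take unary symbols $f,g$, a constant $0$, and the LPO with $f\gg g\gg 0$. Let $R$ consist of $g(g(z))\to z$ and $f(g(z))\to g(f(z))$, and consider
\[
 f(x)\succ y\;\land\; y\succ g(x)\;\land\;\Irr_R(f(x))\;\land\;\Irr_R(y).
\]
The ordering part is satisfiable, and so is the irreducibility part. The whole is not: the irreducible terms are $0\prec g(0)\prec f(0)\prec g(f(0))\prec\cdots$, and $x$ must have the form $f^k(0)$, which leaves no room for $y$. An inference with these conditions is useless, although neither test shows this on its own.

The constraint $x\prec y\prec f(x)$ shows why the combination is hard. It forces $y$ to contain as many symbols $f$ as $x$, or one more. The variables of a solution therefore cannot be shortened one at a time. When they are shortened together, subterms may become equal and so create a redex of a non-linear rule.\qed

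\paragraph{Contributions.}
\begin{enumerate}
\item We prove that constraints with ordering, irreducibility and regular membership are decidable for LPO and KBO (Theorem~\ref{thm:main}). Both proofs use the replacement lemmas of Section~\ref{sec:replace}.
\item For LPO, we compute a bound on the height of a solution (Section~\ref{sec:lpo}). For KBO, we eliminate irreducibility and then reduce to Presburger arithmetic (Section~\ref{sec:kbo}).
\item We derive exact tests for the side conditions of PaRC with reducibility, and for demodulation of all instances of a clause (Section~\ref{sec:parc}).
\end{enumerate}

\section{Preliminaries}

We use standard notions of rewriting~\cite{BN}. The signature is finite and contains a constant, $T$ is the set of ground terms, and $n\ge2$ is an upper bound on the arities. We write $t|_p$ for the subterm at position $p$, and $t[v]_p$ for the result of replacing it by $v$. The \emph{depth} of $p$ is its length $|p|$. Two positions are \emph{parallel} if neither is a prefix of the other. A term $l$ \emph{matches} $t$ if $t$ is an instance of $l$. A term is \emph{$R$-irreducible} if no left-hand side of $R$ matches any of its subterms.

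Fix a total precedence $\gg$. The \emph{label} of $t=f(t_1,\dots,t_k)$ is $\lab t=(f,t_1,\dots,t_k)$. Labels are compared lexicographically, by $\gg$ in the first component and by $\succ$ in the others. In the \emph{LPO}, $s\succ t$ holds if and only if
\begin{itemize}
\item[](L1) some argument of $s$ is $\succeq t$, or
\item[](L2) $\lab s>\lab t$ and $s$ is greater than every argument of $t$.
\end{itemize}
A \emph{KBO} also assigns natural numbers to symbols as weights. Constants have positive weight, and a unary symbol of weight zero must be greatest in the precedence. The weight $w(t)$ is the sum over all symbol occurrences in $t$. Then $s\succ t$ holds if and only if $w(s)>w(t)$, or $w(s)=w(t)$ and $\lab s>\lab t$.

Both orders are well-orders on $T$, are preserved by contexts, and contain the subterm relation. The words \emph{above}, \emph{below}, \emph{least} and \emph{increasing}, and intervals such as $(s,t]$, refer to $\succ$. Increasing always means strictly increasing.

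\section{Constraints with Irreducibility}

\begin{definition}[Constraint]
A \emph{constraint} is a formula built with $\land$, $\lor$ and $\exists$ from atoms
\[
 s\succ t,\qquad s=t,\qquad t\in\mathcal L,\qquad \Irr_R(t).
\]
Here $s,t$ are terms with variables, $\mathcal L$ is a regular tree language given by an automaton, and $R$ is a finite rewrite system. Different atoms may use different $\mathcal L$ and $R$. Variables range over $T$, and $\Irr_R(t)$ says that $t$ is $R$-irreducible.\qed
\end{definition}
Negations of the first three kinds of atoms are expressible. The absence of a symbol is a regular condition, and so is having a given sort. The statement ``$l$ does not match $t$'' is also a constraint, without $\Irr$. Indeed, it says that the linearization of $l$ either does not match $t$, or matches it with different values for two copies of some variable.

\begin{theorem}[Decidability]\label{thm:main}
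Satisfiability of constraints is decidable for every LPO and every KBO. The signature and the order may be part of the input.
\end{theorem}
We prove this in Sections~\ref{sec:replace}--\ref{sec:kbo}. Fix a constraint $\varphi$, without loss of generality quantifier-free. Call the left-hand sides of its rewrite systems \emph{patterns}, and let $d\ge1$ bound the depth of their positions. Let $\Pat(t)$ be the set of patterns that match some subterm of $t$.

Take a complete deterministic bottom-up automaton with states $Q$, such that the state $q(t)$ of a term determines its membership in all languages of $\varphi$ and its symbols at all positions of depth at most $d$. A quantity is \emph{bounded} if it has an upper bound computable from the input and from the sizes of the finite sets under discussion. From now on, terms are ground unless we say otherwise.

\section{Replacing Subterms}\label{sec:replace}

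The \emph{window} of $t$ consists of the \emph{entries} $t|_\pi$ with $|\pi|\le d$. It has at most $a=(n+1)^d$ positions.

\begin{definition}[Substitute]
Let $F$ be a finite set of terms. A term $v$ \emph{fits} $(t,F)$ if
\begin{enumerate}
\item $q(v)=q(t)$;
\item whenever two window entries of $v$ are equal, so are the corresponding entries of $t$;
\item every window entry of $v$ that lies in $F$ equals the corresponding entry of $t$.
\end{enumerate}
If also $\Pat(v)\subseteq\Pat(t)$, then $v$ is an \emph{$F$-substitute} for $t$.\qed
\end{definition}
Being an $F$-substitute is reflexive and transitive. Conditions 1 and 2 imply that every pattern matching $v$ matches $t$. We use this fact without further mention.

A \emph{sunflower} is a family of terms with the same state and the same equalities between window entries, such that at each window position their entries are all equal or pairwise distinct. Subfamilies of sunflowers are sunflowers.

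\begin{lemma}\label{lem:sunflower}
Every family larger than a computable function of $k$ contains a sunflower of size $k$. If $t$ belongs to a sunflower, then all but at most $a|F|$ of its members fit $(t,F)$.
\end{lemma}
\begin{proof}
Fix the state and the equalities by the pigeonhole principle. Colour each pair of terms by the set of window positions where they agree, and apply Ramsey's theorem. For the second claim, at a position with pairwise distinct entries, each element of $F$ excludes at most one member.\qed
\end{proof}

For a position $p$ of $t$, let $F(t,p)$ consist of
\begin{itemize}
\item the elements of $F$;
\item the existing terms $u|_{p'}$ with $u\in F$, $p=\pi p'$ and $|\pi|\le d$;
\item the window entries of $t|_r$, for proper prefixes $r$ of $p$ with $|p|-|r|\le d$.
\end{itemize}
If $|F|\le b$, this set has at most $b^+=(d+2)b+da$ elements. When we replace $t|_p$ by $v$, a \emph{collision at $r$} is a pair of parallel window positions $\pi,\pi'$ of $t|_r$ such that $r\pi$ is a proper prefix of $p$ and $(t[v]_p)|_{r\pi}=t|_{r\pi'}$. The triple $(r,\pi,\pi')$ determines $v$.

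\begin{lemma}[Replacement]\label{lem:replace}
Let $v\ne t|_p$ fit $(t|_p,F(t,p))$ and cause no collision. Then $t'=t[v]_p$ fits $(t,F)$, and $\Pat(t')\subseteq\Pat(t)\cup\Pat(v)$.
\end{lemma}
\begin{proof}
The states at all prefixes of $p$ are unchanged. Let $r$ be a proper prefix of $p$, and suppose $t'|_{r\pi}=t'|_{r\pi'}$ for distinct window positions $\pi,\pi'$. These positions are parallel. If $r\pi$ and $r\pi'$ are both parallel to $p$, the equality holds in $t$. If both extend $p$, it holds in $t$ by condition 2. If $r\pi$ extends $p$ and $r\pi'$ is parallel to $p$, then $t|_{r\pi'}\in F(t,p)$, so it holds in $t$ by condition 3. Up to symmetry, the remaining case is a collision. This proves condition 2 and the claim about patterns.

Suppose a changed window entry of $t'$ lies in $F$. Its position cannot extend $p$, by condition 3 for $v$. If it is a proper prefix of $p$, then $v\in F(t,p)$, which gives $v=t|_p$. So condition 3 holds.\qed
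\end{proof}

The next lemma adapts the pumping argument of Comon and Jacquemard~\cite{CJ}. We need a form that pumps only inside a given set of terms and says nothing about the others.

\begin{lemma}[Pumping Down]\label{lem:down}
There is a computable function $H(k,b)\ge1$ with the following property. Let $U\subseteq T$ be closed under contexts, and let $\sim$ be an equivalence on $U$ that is preserved by contexts and has at most $k$ classes. If $|F|\le b$ and $t$ has a subterm in $U$ at depth $H(k,b)$, then $t$ has an $F$-substitute $t'\in U$ with $t'\prec t$ and $t'\sim t$.
\end{lemma}
\begin{proof}
Consider the positions on the path to that subterm. A \emph{candidate} at such a position $p$ is an $F(t,p)$-substitute $v\in U$ for $t|_p$ with $v\prec t|_p$ and $v\sim t|_p$. By Lemma~\ref{lem:replace}, it suffices to find a candidate that causes no collision. Assume there is none.

By the pigeonhole principle and Lemma~\ref{lem:sunflower}, we can compute $N(i)$ such that any $N(i)$ positions on the path include a position $r$ and $i$ deeper ones whose subterms are candidates at $r$. Put
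\[
 c=(d+1)N(1),\quad c'=a^2c+(d+1)b^+,\quad K=2c'+1,\quad H(k,b)=N(K).
\]
Then some position has $K$ candidates. Let $p$ be the shortest one, and let $V$ be a set of $K$ candidates at $p$. We find a shorter position with $K$ candidates.

For $v\in V$, let $r(v)$ be the deepest position at which $v$ causes a collision. Each value is taken at most $a^2$ times. Let $J$ consist of the $c$ deepest values, and put $V'=\{v\mid r(v)\notin J\}$. Then $|V'|\ge K-a^2c$. Using every $(d+1)$-st element of $J$, we find $r_0,r_1\in J$ such that $|r_0|+d<|r_1|$, $|r_1|+d<|p|$, and $t|_{r_1}$ is a candidate at $r_0$. Let $E_i$ be $t|_{r_i}$ with a hole in place of $t|_p$.

Let $v\in V'$. It causes no collision at $r_i$ or deeper, so by Lemma~\ref{lem:replace} the term $E_i[v]$ is a $\emptyset$-substitute for $t|_{r_i}$, and hence for $t|_{r_0}$. It is also smaller than $t|_{r_0}$ and equivalent to it. Its window entries off the path to the hole are those of $t|_{r_i}$. Each of the $d+1$ entries on that path determines $v$, so these entries avoid $F(t,r_0)$ for all but $(d+1)b^+$ choices of $v$. Thus each of $E_0$ and $E_1$ yields at least $K-c'$ candidates at $r_0$.

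The two families have at most one term in common. To see this, take a collision $\pi,\pi'$ at $r_0$ caused by some $v_0$. The term $u=t|_{r_0\pi'}$ contains $E_1[v_0]$, and every $E_0[v]$ has $u$ at position $\pi'$. Suppose $E_1[v']$ also has $u$ at $\pi'$. Then $\pi'$ is not parallel to the hole of $E_1$, since otherwise $u$ would be a proper subterm of $E_1[v_0]$. So $\pi'$ lies on the path to the hole, and $u$ determines $v'$.

Hence $r_0$ has at least $2(K-c')-1=K$ candidates, a contradiction.\qed
\end{proof}

We now record the part of a solution that has to be preserved.

\begin{definition}[Frame]
A \emph{frame} is a finite set $M$ of terms, each marked \emph{expanded} or \emph{free}, that contains all arguments of its expanded terms. A map $h$ from the free terms to $T$ is extended to expanded terms by $h(f(t_1,\dots,t_k))=f(h(t_1),\dots,h(t_k))$. It is \emph{faithful} if $q(h(t))=q(t)$ and $\Pat(h(t))\subseteq\Pat(t)$ for all $t\in M$. It is a \emph{morphism} if it is faithful and increasing on $M$. A frame $M'$ \emph{refines} $M$ if some morphism maps $M$ into $M'$ and sends expanded terms to expanded terms.\qed
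\end{definition}
The image of a morphism is a frame with the inherited marks, and refinement is transitive. A solution of $\varphi$ gives a frame of bounded size: take the values of all subterms of $\varphi$, and mark the values of non-variable subterms as expanded. Composing the solution with a morphism gives another solution.

\begin{lemma}\label{lem:frame}
For every free term $x$ of a frame $M$ there is a set $F_x$ of bounded size such that replacing $x$ by any $F_x$-substitute, and fixing the other free terms, is faithful.
\end{lemma}
\begin{proof}
Unfold the expanded terms down to free terms, and write a variable $X$ for $x$. Let $S$ be the set of window entries of these unfoldings, so $|S|\le a|M|$. For distinct $s,s'\in S$, the equation $s(X)=s'(X)$ has at most one solution. Let $F_x$ consist of these solutions and the ground members of $S$.

Replace $x$ by an $F_x$-substitute $x'\ne x$, so $x'\notin F_x$. Every window entry of an expanded term becomes $s(x')$ with $s\in S$, or $x'|_\pi$ with $0<|\pi|\le d$. An equality $s(x')=s'(x')$ forces $s=s'$. An equality $x'|_\pi=s(x')$ forces $s$ to be ground, so it held before by condition 3. An equality $x'|_\pi=x'|_{\pi'}$ held before by condition 2. States are unchanged, so no new pattern matches.\qed
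\end{proof}

\section{Lexicographic Path Orders}\label{sec:lpo}

Let $\succ$ be an LPO. We refine a frame from the top down until it has no free terms. The least term is a constant $0$, which we keep expanded in every frame. In a frame with free terms, $x$ denotes the greatest free term. A \emph{ceiling} is an expanded term above $x$ whose arguments are all below $x$.

\begin{lemma}\label{lem:ceiling}
If $h$ is increasing on the frame terms $\preceq x$ and $h(u)\succ h(x)$ for every ceiling $u$, then $h$ is increasing on the frame.
\end{lemma}
\begin{proof}
A frame term $t\succ x$ is a ceiling or has an argument $\succeq x$, so $h(t)\succ h(x)$ by induction. Two frame terms above $x$ are expanded. By (L1) and (L2), their comparison is determined by their head symbols and by comparisons of smaller pairs of frame terms. The claim follows by induction.\qed
\end{proof}

\begin{lemma}[Expansion]\label{lem:expand}
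Let $z\prec x$ be a frame term. Suppose no expanded term lies in $(z,x]$, and the least ceiling, if there is one, has only arguments $\preceq z$. Then the frame has a refinement of bounded size in which all terms above $z$ are expanded. Its morphism fixes the terms $\preceq z$ and increases no term. All newly expanded terms lie in $(z,x]$.
\end{lemma}
\begin{proof}
Let $x_1\prec\dots\prec x_k$ be the free terms above $z$, and put $x_0=z$. For $i=1,\dots,k$, replace $x_i$ by its least $F_{x_i}$-substitute above the current $x_{i-1}$.

Each replacement $h$ is faithful and is increasing on the terms $\preceq x$. It fixes the least ceiling $u_0$. Consider a ceiling $u$ that is not fixed. It has an argument above $z$, so $h(u)$ exceeds all arguments of $u_0$. Moreover $\lab u>\lab{u_0}$, because (L1) does not apply to $u\succ u_0$, and $h$ preserves this comparison of labels. So $h(u)\succ u_0\succ h(x)$ by (L2). By Lemma~\ref{lem:ceiling}, $h$ is a morphism.

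We show by induction on $i$ that the new $x_i$ has boundedly many subterms above $z$. Let $S$ consist of $z$, the subterms of $x_{i-1}$ above $z$, and their arguments. On $U=\{t\mid t\succ z\}$, let $t\sim t'$ mean that $t$ and $t'$ compare in the same way with every $s\in S$. This relation is preserved by contexts, by induction on $s$: either $s\preceq z$, and $s$ is below all of $U$, or the arguments of $s$ lie in $S$, and (L1) and (L2) apply. By Lemma~\ref{lem:down} and minimality, $x_i$ has no subterm in $U$ at depth $H(2|S|+1,|F_{x_i}|)$.

Finally, mark all subterms of the $x_i$ above $z$ as expanded, and add their missing arguments as free terms.\qed
\end{proof}

Let $\ell$ be the greatest expanded term below $x$. Call the frame \emph{easy} if Lemma~\ref{lem:expand} applies with $z=\ell$. In a frame that is not easy, the least ceiling has the form
\[
 u=f(c_1,\dots,c_{j-1},u_j,\dots),
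\]
where $u_j\succ\ell$ is the leftmost occurrence of its greatest argument. This is the situation of $x\prec y\prec f(x)$ in the introduction. To handle it, we cut the order into layers. Put
\[
 \rho(y)=f(c_1,\dots,c_{j-1},y,0,\dots,0).
\]
Let $m$ be the least term such that $x\prec\rho^e(m)$ for some $e$. It exists and $m\preceq u_j$, since $x\prec u\prec\rho(\rho(u_j))$ by (L2). Define
\[
 \beta_0=\max(\ell,m),\qquad \beta_{e+1}=\rho(\beta_e),\qquad \Lambda=\{t\mid t\prec\beta_e\text{ for some }e\}.
\]
Then $\beta_0\preceq u_j$ and $x\in\Lambda$. The terms $\ell$, $c_i$ and $\beta_e$ keep these values while we change the frame. Call a term \emph{big} if its label exceeds every label that begins with $f,c_1,\dots,c_{j-1}$.

\begin{lemma}\label{lem:layers}
\begin{enumerate}
\item[(a)] A big term that exceeds all arguments of $\beta_1$ is not in $\Lambda$.
\item[(b)] If $t\succeq\beta_{e+1}$ is not big and all its arguments are below $\beta_{e+1}$, then $t=f(c_1,\dots,c_{j-1},y,\dots)$ with $y\succeq\beta_e$.
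\item[(c)] Every $t\in\Lambda$ with $t\succeq\beta_{e+i}$ has a subterm $\succeq\beta_e$ at depth $i$.
\item[(d)] If $\beta_0\succ\ell$, then $\beta_0$ exceeds all $c_i$, and every $t\in\Lambda$ above $\beta_0$ has an argument $\succeq\beta_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), such a term exceeds $\beta_1,\beta_2,\dots$ in turn, by (L2). In (b), clause (L1) does not apply, so $\lab t\ge\lab{\beta_{e+1}}$. Part (c) follows from (a) and (b) by induction on $i$.

In (d) we have $\beta_0=m\succ0$. By minimality of $m$, every $y\prec m$ satisfies $\rho(y)\prec m$. In particular $c_i\prec m$. Let $y$ be the greatest argument of $m$, or $0$ if there is none. The term $\rho(\rho(y))$ is below $m$ and exceeds all arguments of $m$, so $\lab m>\lab{\rho(\rho(y))}$. Since all arguments of $m$ are below $\rho(y)$, the term $m$ is big. If $t\succ m$ has no argument $\succeq m$, then $\lab t>\lab m$. So $t$ is big, and (a) applies.\qed
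\end{proof}

\begin{definition}[Capped Frame]
A frame is \emph{capped at $e$} if it contains $\beta_{e+1}$ as an expanded term, all its free terms are below $\beta_{e+1}$, and each of its expanded terms in $(\ell,\beta_{e+1})$ has an argument that is $\succeq$ all free terms. If $e\ge1$, we also require $\beta_e$ to be free.\qed
\end{definition}
In such a frame, if $x\succ\ell$, then no expanded term lies in $(\ell,x]$ and every ceiling is $\succeq\beta_{e+1}$.

\begin{lemma}\label{lem:cap}
Let a frame be capped at $D\ge2$. Let $h$ be increasing on the free terms, fix those $\preceq\beta_1$, map the others into $(\beta_1,\beta_{D'+1})$, and send $\beta_D$ to $\beta_{D'}$. Then $h$ is increasing on the frame.
\end{lemma}
\begin{proof}
The terms $\preceq\ell$ are fixed, so $h$ is increasing on the terms $\preceq x$. Let $t$ be a ceiling. If $t$ is not big, Lemma~\ref{lem:layers}(b) gives $h(t)\succeq\beta_{D'+1}$. If $t$ is big, so is $h(t)$. In this case $h(t)\succ\beta_1$, since $h(t)$ equals $t$ or has an argument above $\beta_1$. So $h(t)\notin\Lambda$ by Lemma~\ref{lem:layers}(a). In both cases $h(t)\succ h(x)$, and Lemma~\ref{lem:ceiling} applies.\qed
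\end{proof}

Call a term \emph{$e$-thin} if it does not have subterms $\succeq\beta_e$ at two parallel positions. The next lemma says that two large branches are never needed to exceed a thin term.

\begin{lemma}\label{lem:witness}
Let $s$ be $e$-thin, and let $t\succeq s$ have subterms $\succeq\beta_e$ at parallel positions $p_1,p_2$. Put $t^k=t[\beta_e]_{p_k}$. Then $t^1\succ s$ or $t^2\succ s$.
\end{lemma}
\begin{proof}
We use induction on the total size of $s$ and $t$. Note that $t\ne s$, and that $t^1,t^2\succ\beta_e$. We first observe:
\begin{itemize}
\item[]$(\dagger)$ If $t|_i\succeq s'$ for an argument $t|_i$ of $t$ and a subterm $s'$ of $s$, then for some $k$ we have $t^k|_i=t|_i$ or $t^k|_i\succ s'$.
\end{itemize}
Indeed, either some $p_k$ lies outside $t|_i$, or the induction hypothesis applies.

If $t\succ s$ holds by (L1), use $(\dagger)$ with $s'=s$. Otherwise $\lab t>\lab s$. At most one argument $s|_i$ is $\succeq\beta_e$. The other arguments of $s$ are below $t^1$ and $t^2$, and they compare with the arguments of $t^k$ as they do with those of $t$. If there is no such $s|_i$, both $t^k$ exceed $s$ by (L2).

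Suppose there is one. If the comparison of labels is decided before argument $i$, then $\lab{t^k}>\lab s$ for both $k$, and the induction hypothesis gives $t^k\succ s|_i$ for some $k$. Otherwise $t|_i\succeq s|_i$, and the index $k$ from $(\dagger)$ satisfies $\lab{t^k}>\lab s$ and $t^k\succ s|_i$. In both cases $t^k\succ s$ by (L2).\qed
\end{proof}

\begin{lemma}[Few Layers]\label{lem:few}
A frame $M$ capped at $D$ has a morphism whose image is capped at a bounded $D'$, where the bound does not depend on $D$. The morphism increases no term, fixes the terms $\preceq\beta_1$, and keeps the others above $\beta_1$.
\end{lemma}
\begin{proof}
Assume $D\ge2$. We first make the free terms thin, and then cut out layers from all of them at once.

\smallskip\noindent\emph{Step 1: thinning.}
Let $x_1\prec\dots\prec x_k$ be the free terms above $x_0=\beta_1$. The terms $x_0$ and $\beta_D$ are $1$-thin. In increasing order, replace each $x_i\ne\beta_D$ by its least $F_{x_i}$-substitute above the current $x_{i-1}$. These are morphisms by Lemmas~\ref{lem:frame} and~\ref{lem:cap}. Let $b$ bound the sizes of the sets $F_{x_i}$, and put $H=H(1,b^+)$.

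We claim that if $x_{i-1}$ is $e$-thin, then the new $x_i$ is $(e+H)$-thin. Otherwise, let $r$ be the shortest position of $x_i$ with two arguments $\succeq\beta_{e+H}$. All subterms at positions parallel to $r$ are below $\beta_{e+H}$. By Lemma~\ref{lem:witness}, one of the two arguments, say at position $p$, can be replaced by any term $\succeq\beta_e$ with the result staying above $x_{i-1}$. By Lemma~\ref{lem:layers}(c) and Lemma~\ref{lem:down}, with $U=\{t\mid t\succeq\beta_e\}$, this argument has a smaller $F_{x_i}(x_i,p)$-substitute in $U$. It causes no collision, because the terms at prefixes of $r$ still contain the other argument. By Lemma~\ref{lem:replace}, this contradicts the minimality of $x_i$.

Hence all $x_i$ are $\tau$-thin, where $\tau=1+kH$.

\smallskip\noindent\emph{Step 2: cutting.}
If $D$ is large enough, there is an interval $I$ of integers in $(\tau,D]$, of any prescribed length, such that $M$ has no term in $[\beta_{e-1},\beta_{e+d})$ for any $e\in I$. Let $Y$ be the set of free terms above these layers. It contains $\beta_D$.

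Let $y\in Y$ and $e\in I$. The subterms of $y$ that are $\succeq\beta_e$ lie on one path. By Lemma~\ref{lem:layers}(a,b), the last of them has a $j$-th argument $y^e\in[\beta_{e-1},\beta_e)$. Its position $p$ in $y$ has depth greater than $d$, by Lemma~\ref{lem:layers}(c). By thinness, all subterms at positions parallel to $p$ are below $\beta_\tau$, and $y^{e'}$ is a subterm of $y^e$ for $e'<e$ in $I$.

Apply the pigeonhole principle, and then Lemma~\ref{lem:sunflower} once for each $y$. If $I$ is long enough, we obtain $e'<e$ such that the tuples $(y^e)_{y\in Y}$ and $(y^{e'})_{y\in Y}$ are ordered alike, and each $y^{e'}$ fits $(y^e,\emptyset(y,p))$.

Enlarge $M$ to $M^+$ by marking as expanded all subterms $\succeq\beta_e$ of terms in $Y$, and adding their arguments. Then $M^+$ is capped at $e-1$. Its free terms are the $y^e$ and some terms below $\beta_{e'-1}$. Let $h$ send each $y^e$ to $y^{e'}$ and fix the other free terms. It sends $\beta_{e-1}$ to $\beta_{e'-1}$, so it is increasing on $M^+$ by Lemma~\ref{lem:cap}. In particular, it maps the terms $\succeq\beta_e$ injectively to terms $\succeq\beta_{e'}$.

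We check that $h$ is faithful on $M$. For $y\in Y$, we have $h(y)=y[y^{e'}]_p$. There is no collision, since the proper prefixes of $p$ now carry terms $\succeq\beta_{e'}$. So Lemma~\ref{lem:replace} applies. Now let $t\succ\ell$ be expanded in $M$. As each $y^e$ lies at depth greater than $d$, a window entry of $t$ is either a term $s\succeq\beta_e$ of $M^+$, which becomes $h(s)$, or a term below $\beta_{e'}$, which is unchanged. So no new equality arises in this window.

Thus $h$ is a morphism on $M$, and $h(M)$ is capped at $D-(e-e')$. We repeat both steps until $D$ is bounded. The size of the frame does not change.\qed
\end{proof}

\begin{theorem}\label{thm:lpo}
A satisfiable LPO constraint has a solution of bounded height.
\end{theorem}
\begin{proof}
Give a frame with free terms the measure $(\alpha,\nu,j)$, ordered lexicographically. Here $\alpha$ is the number of expanded terms below $x$. For an easy frame, put $\nu=j=0$. Otherwise $j$ is as above, and $\nu$ is the number of ceilings whose arguments are all below $u_j$. We show that each frame has a refinement of bounded size that has a smaller measure or no free terms.

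For an easy frame, Lemma~\ref{lem:expand} with $z=\ell$ decreases $\alpha$. Otherwise, let $\gamma\preceq u_j$ be the greatest argument of $\beta_1$, and perform the following steps. An application of Lemma~\ref{lem:expand} is skipped if no free term lies above $z$.
\begin{enumerate}
\item Choose $D$ with $\beta_D\preceq u_j\prec\beta_{D+1}$. Then $\beta_{D+1}\preceq u$. Add $\beta_D$ as a free term if it is missing, and make $\beta_{D+1}$ an expanded term. Apply Lemma~\ref{lem:expand} with $z=\beta_{D+1}$. The frame is now capped at $D$.
\item Apply Lemma~\ref{lem:few}, so that it is capped at a bounded index.
\item While it is capped at some $e\ge1$, apply Lemma~\ref{lem:expand} with $z=\beta_e$; the least ceiling is $\beta_{e+1}$. Then mark $\beta_e$ as expanded, and add $\beta_{e-1}$ as a free term if it is missing. The frame is now capped at $e-1$.
\item If $\gamma=\beta_0$, apply Lemma~\ref{lem:expand} with $z=\beta_0$; the least ceiling is $\beta_1$.
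\end{enumerate}
The result has bounded size. All morphisms used fix the terms $\preceq\gamma$, keep the others above $\gamma$, and increase no term. Call an expanded term \emph{new} if it is not the image of an originally expanded term. New terms lie in $\Lambda$ and are above $\beta_0$. If $\gamma\ne\beta_0$, they are even $\succeq\beta_1$.

\smallskip\noindent\emph{\textbf{Case 1.} $\gamma=\ell$.}
Then all free terms are below $\ell$, so $\alpha$ has decreased.

\smallskip\noindent\emph{\textbf{Case 2.} $\gamma\succ\ell$.}
Then $\gamma$ is free and $\alpha$ is unchanged. Every new term has an argument $\succeq\gamma$. This follows from Lemma~\ref{lem:layers}(d) if $\gamma=\beta_0$, and from Lemma~\ref{lem:layers}(a,b) if $\gamma$ is one of the $c_i$ and differs from $\beta_0$. So an expanded term above $\ell$ whose arguments are all below $\gamma$ is an original ceiling counted by $\nu$. There are at most $\nu$ such terms.

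If $\gamma$ is now the greatest free term, all ceilings are among them. The least ceiling is never counted in the measure, so either $\nu$ has decreased or the frame is easy. Otherwise $\gamma\ne\beta_0$ and the least ceiling is $\beta_1$. Its greatest argument is some $c_i$ with $i<j$. So $\nu$ has not increased and $j$ has decreased.

\smallskip
Each component of the measure is at most the size of the frame or $n$, and sizes grow by a computable function in each round. Recursion on the measure therefore computes a bound on the size of a refinement without free terms. Such a frame is closed under subterms, so its size bounds the height of its terms.\qed
\end{proof}
A finite search now decides satisfiability. This proves Theorem~\ref{thm:main} for LPO.

\section{Knuth-Bendix Orders}\label{sec:kbo}

Let $\succ$ be a KBO. Write $\iota$ for the unary symbol of weight zero, if there is one. The \emph{run} of a term is its number of leading symbols $\iota$. Terms of equal weight are ordered first by their runs. Removing a multiple of $|Q|!$ symbols from a run does not change the state, provided at least $|Q|$ remain.

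A frame is \emph{separated} if no free term has the same weight as an expanded term. On such a frame, a map that preserves the weights and the order of the free terms is increasing. This follows by induction, since two terms of equal weight are both free or both expanded. The next lemma follows the treatment of weight classes by Korovin and Voronkov~\cite{KV}.

\begin{lemma}\label{lem:separate}
Every frame $M$ has a separated refinement of bounded size.
\end{lemma}
\begin{proof}
Let $\omega$ be the greatest weight shared by a free and an expanded term. We first bound the runs of the terms of weight $\omega$. If one of them is very long, there is a long interval $[k_0,k_1]$ with $k_0\ge|Q|+d$ that contains none of these runs. For a positive multiple $\delta\le k_1-k_0$ of $|Q|!$, let $h_\delta$ remove $\delta$ leading symbols from each free term of weight $\omega$ whose run exceeds $k_1$.

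This map preserves weights and states. It shortens by $\delta$ all runs exceeding $k_1$ of frame terms of weight $\omega$, so it preserves their order. For heavier terms, the induction above applies. Free terms are mapped to their own subterms. In a window entry of an expanded term, each maximal sequence of symbols $\iota$ keeps its length or loses $\delta$, and nothing else changes. So two distinct entries become equal for at most one $\delta$. If the interval is long enough, some $h_\delta$ is a morphism. We repeat this until the runs are bounded.

Now mark all subterms of weight $\omega$ of these terms as expanded, and add their missing arguments as free terms. These are lighter than $\omega$. No new weight of an expanded term arises, so at most $|M|$ such rounds are needed.\qed
\end{proof}

\begin{lemma}\label{lem:regular}
Satisfiability of KBO constraints without $\Irr$ is decidable.
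\end{lemma}
\begin{proof}
For $\bar q\in Q^k$, let $S_{\bar q}$ be the set of all $\omega$ such that some terms $t_1\prec\dots\prec t_k$ of weight $\omega$ have the states $\bar q$. We show by induction on $k$ that $S_{\bar q}$ is effectively definable in Presburger arithmetic. For $k=1$, this follows from Parikh's theorem~\cite{Parikh}.

Let $k\ge2$. The labels of the $t_i$ increase lexicographically. Group their arguments into \emph{blocks}: a block consists of the distinct arguments of one weight that directly follow one common prefix of labels. The \emph{type} of the sequence records the head symbols, the division into blocks, the states and order within each block, and the order of the weights of blocks that follow the same prefix. There are finitely many types. To realize a type, we may choose for each block, independently, any increasing sequence of terms of equal weight with the prescribed states. The only further conditions are linear conditions on the weights.

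A block has at most $k$ elements, and if one has $k$ elements, all others have one. By the induction hypothesis, the sets $S_{\bar q}$ are therefore the least solution of a system
\[
 S_{\bar q}=B_{\bar q}\;\cup\bigcup_{\bar q'\in Q^k}\bigl(A_{\bar q,\bar q'}+S_{\bar q'}\bigr)
\]
with effectively Presburger-definable sets $B_{\bar q},A_{\bar q,\bar q'}\subseteq\mathbb N$. Here $B_{\bar q}$ covers the types without a block of size $k$, and $A_{\bar q,\bar q'}$ gives the weight outside such a block. This is a right-linear system over a one-letter alphabet with regular coefficients. Its least solution is effectively regular, hence Presburger-definable.

By Lemma~\ref{lem:separate}, a satisfiable constraint has a solution within a separated frame of bounded size. Enumerate the descriptions of such frames. A description lists the terms in order, with their marks, their states, the heads and arguments of the expanded terms, the classes of equal weight, and the values of the subterms of $\varphi$. Keep the descriptions that make $\varphi$ true, put arguments before their terms, respect the automaton, and order expanded terms of equal weight by their labels. Such a description is realized if and only if one can assign weights that satisfy its linear conditions and put the weight of each class of free terms into the corresponding $S_{\bar q}$. This is a Presburger sentence.\qed
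\end{proof}

It remains to eliminate $\Irr$. Weights must now be preserved exactly, so we also need to pump upwards.

\begin{lemma}[Pumping Up]\label{lem:up}
There are computable $N,P\ge1$ such that every $t$ with $w(t)\ge N$ has $\emptyset$-substitutes $t^{(1)},t^{(2)},\dots$ with $w(t^{(i)})=w(t)+iP$. At each window position $\pi$, either $t^{(i)}|_\pi=t|_\pi$ for all $i$, or $w(t^{(i)}|_\pi)=w(t|_\pi)+iP$ for all $i$.
\end{lemma}
\begin{proof}
Let $w_{\max}$ be the greatest symbol weight, and let $s$ be a minimal subterm of $t$ of weight at least $N$. Its weight is at most $W=nN+w_{\max}$. Walk down from $s$ along heaviest arguments. A step takes the weight $\omega$ to at least $(\omega-w_{\max})/n$. So for large $N$ we meet any prescribed number of positions with pairwise different weights and pairwise distances greater than $d$.

By Lemma~\ref{lem:sunflower}, two of them carry terms $G[z]$ and $z$ such that $G[z]$ fits $(z,F_0)$. Here $G$ is a context whose hole $p$ has depth greater than $d$, we have $0<w(G)\le W$, and $F_0=\emptyset(G[z],p)$ consists of proper subterms of $G[z]$.

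For $i\ge2$, the window entries of $G^i[z]$ off the path to $p$ are those of $G[z]$, and those on the path contain $G[z]$. So $G^i[z]$ fits $(z,F_0)$ for all $i\ge1$. Replacing $z$ by $G^i[z]$ in $G[z]$ causes no collision, since the changed subterms contain $G[z]$. By Lemma~\ref{lem:replace} and induction, $\Pat(G^i[z])\subseteq\Pat(G[z])$.

Let $k\ge1$ be maximal such that $G^k[z]$ occurs in $t$. Replace one occurrence by $G^{k+e}[z]$, where $e\ge2$. All changed window entries of the replacement, and all changed subterms containing it, contain $G^{k+1}[z]$. They therefore do not occur in $t$. By Lemma~\ref{lem:replace}, the result is a $\emptyset$-substitute for $t$. Take $P=2\cdot W!$ and $e=iP/w(G)$.\qed
\end{proof}

In this section, a term is \emph{$L$-thin} if it does not have subterms heavier than $L$ at two parallel positions, and none of its subterms has a run longer than $L$.

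\begin{lemma}[Thinning]\label{lem:thin}
For all $L,b$ there is a computable $L'\ge L$ with the following property. Let $|F|\le b$, and let $s\prec t$ be $L$-thin. Then the least $F$-substitute for $t$ that has weight $w(t)$ and is above $s$ is $L'$-thin. The same holds if the condition involving $s$ is omitted.
\end{lemma}
\begin{proof}
We may assume that $t$ is this least substitute.

\smallskip\noindent\emph{Step 1: branching.}
Let $L_1\ge\max(nL,N)$ be large. Suppose some subterm of $t$ has two arguments heavier than $L_1$. Let $r$ be the shortest position of such a subterm, and write $t|_r=f(\dots,y,\dots,z,\dots)$ with $w(y),w(z)>L_1$. We shift weight from $y$ to $z$.

Put $F_1=F(t,r)$ and $F_2=F_1(t|_r,i_y)$, where $i_y$ is the argument position of $y$. Let $y_0$ be the least $F_2$-substitute for $y$ with $w(y_0)>\max(L,N)$ and $w(y_0)\equiv w(y)\pmod P$. Apply Lemma~\ref{lem:down} to the terms heavier than $\max(L,N)$, with congruence of weights modulo $P$. It bounds $w(y_0)$ independently of $L_1$. So $w(y)-w(y_0)=\kappa P$, where $\kappa$ is as large as we wish. A replacement at depth one causes no collision, so $v_0=f(\dots,y_0,\dots,z,\dots)$ is an $F_1$-substitute for $t|_r$.

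For $0<i<\kappa$, use Lemma~\ref{lem:up} to form
\[
 v_i=f(\dots,y_0^{(i)},\dots,z^{(\kappa-i)},\dots).
\]
These terms are distinct and have the weight of $t|_r$. Compared with $v_0$, changed window entries inside $y_0^{(i)}$ get heavier as $i$ grows, and those inside $z^{(\kappa-i)}$ get lighter. No new equality arises within one argument. Every other new equality holds for at most one $i$, and so does every equality between a changed entry and a given element of $F_1$. If $\kappa>a^2+ab^++1$, some $v_i$ is therefore an $F_1$-substitute for $v_0$, and hence for $t|_r$.

Put $t'=t[v_i]_r$. There is no collision, because the terms at prefixes of $r$ remain heavier than $L_1$, while those at positions parallel to $r$ are not. So $t'$ is an $F$-substitute for $t$ of the same weight, and $t'\prec t$.

We obtain a contradiction by showing, by induction on $|r|$, that $t\succ s$ implies $t'\succ s$ for every $L$-thin $s$. This is clear if the weights or heads of $t$ and $s$ differ. Otherwise, let $k$ be the first argument position where they differ.
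\begin{itemize}
\item Let $r$ be non-empty. The argument of $t$ containing $r$ is not $L$-thin, so its position is at least $k$. If it is greater, the comparison is unchanged. If it is $k$, use the induction hypothesis.
\item Let $r$ be empty. If $k<i_y$, the comparison is unchanged. Otherwise $w(s|_{i_y})\le w(y)$, so the later arguments of $s$ have total weight at least $w(z)>nL$. One of them is heavier than $L$. By thinness, $w(s|_{i_y})\le L<w(y_0^{(i)})$, so $t'\succ s$.
\end{itemize}

\noindent\emph{Step 2: runs.}
Suppose $t|_p=\iota^k(y)$ with $k$ very large. Consider the replacements $v=\iota^{k-\delta}(y)$, where $\delta$ is a positive multiple of $|Q|!$ and $k-\delta>L+|Q|+d$. The terms $v$ and $t|_p$ compare in the same way with every $L$-thin term and equal none. By induction on the context, the same holds for $t[v]_p$ and $t$. So $t[v]_p\succ s$.

All but $(d+1)b^+$ of these terms $v$ are $F(t,p)$-substitutes for $t|_p$. A collision $\pi,\pi'$ at $r$ involves two parallel subterms of $t$ of equal weight. By Step~1, this weight is at most $L_1$. The longest common prefix of $r\pi$ and $r\pi'$ is a prefix of $p$ whose symbol is not $\iota$, and it lies at most $d$ steps before a prefix of $p$ of weight at most $L_1$. There are at most $L_1+d$ such positions. So only boundedly many triples $(r,\pi,\pi')$ are possible, and each excludes at most one $\delta$. For large $k$, Lemma~\ref{lem:replace} gives a smaller substitute of the same weight above $s$, a contradiction.\qed
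\end{proof}

\begin{proof}[of Theorem~\ref{thm:main} for KBO]
Suppose $\varphi$ is satisfiable, and refine the frame of a solution by Lemma~\ref{lem:separate}. In increasing order, replace each free term $x$ by its least $F_x$-substitute of the same weight that is above the preceding free term, if there is one. These replacements are morphisms, because the frame is separated. By Lemma~\ref{lem:thin}, all free terms become $L$-thin for a bounded $L$. Hence $\varphi$ has a solution $\sigma\eta$, where $\sigma$ is a possibly non-ground substitution of bounded size and all values of $\eta$ are $L$-thin.

The $L$-thin $R$-irreducible terms form an effectively regular language. Indeed, only finitely many $L$-thin terms have weight at most $L$, and two parallel subterms of an $L$-thin term can be equal only if they are among these. An automaton can test thinness and all patterns by remembering the state, the run, and the window entries of weight at most $L$.

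For each of the finitely many $\sigma$, up to renaming, modify $\varphi\sigma$ as follows. Require all variables to be $L$-thin. Replace each atom $\Irr_R(t\sigma)$ by the constraint saying that the variables of $t\sigma$ lie in the regular language above, and that no left-hand side of $R$ matches at a non-variable position of $t\sigma$. Then $\varphi$ is satisfiable if and only if one of the resulting constraints is. These contain no $\Irr$, so Lemma~\ref{lem:regular} decides them.\qed
\end{proof}

\section{Redundancy Formulas with Reducibility}\label{sec:parc}

We return to terms with variables. In~\cite{HKV}, a partial clause $C\setminus\psi$ records that the ground instances of $C$ satisfying $\psi$ are redundant, and $\sigma\vDash\psi$ means that all ground instances of $\psi\sigma$ are true. Apart from syntactic conditions, every side condition of PaRC has the form $\sigma\nvDash\psi$. Write $\Red_R(t)$ for $\lnot\Irr_R(t)$.

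\begin{definition}[Guarded Formula]
\emph{Guarded formulas} are built from the atoms $s\succ t$, $s=t$, $t\in\mathcal L$, their negations, and the atoms $\Red_R(t)$. They are closed under $\land$, $\lor$, and the quantification $\exists\bar y\,(l=t\land\psi)$, where $\bar y$ are the variables of $l$ and do not occur in $t$.\qed
\end{definition}
The demodulation formulas of~\cite{HKV} are guarded whenever the right-hand side of the equation has no extra variables.

\begin{corollary}\label{cor:guarded}
For every LPO and KBO, it is decidable whether $\sigma\vDash\psi$ for a guarded formula $\psi$. Hence all side conditions of PaRC are decidable when redundancy formulas are guarded.
\end{corollary}
\begin{proof}
The negation of a guarded formula is equivalent to a constraint. For the quantifier, matchers are unique, so the negation says that $l$ does not match $t$ or that $\exists\bar y\,(l=t\land\lnot\psi)$. Apply Theorem~\ref{thm:main} to $\lnot\psi\sigma$.\qed
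\end{proof}

Let $R$ be a finite set of unit equations $l\approx r$ of the search space, read as rewrite rules, with $l\theta\succ r\theta$ in all ground instances. Suppose a variable $x$ occurs in $C$ as an argument of a function symbol or in a negative literal. Then $\Red_R(x)$ may be added as a disjunct to the redundancy formula of $C$. Indeed, an instance with a reducible value of $x$ follows from a smaller instance of $C$ and a smaller instance of an equation in $R$.

More generally, call a ground clause $D$ \emph{demodulable} if it contains a term $l\theta$ such that $l\approx r$ is in $R$ and $D\succ(l\approx r)\theta$ in the standard clause order.

\begin{corollary}
Let $\psi$ be guarded. For every LPO and KBO, it is decidable whether every ground instance of $C$ satisfies $\psi$ or is demodulable.
\end{corollary}
\begin{proof}
If $l\theta$ is a proper subterm of a side of a literal, the ordering condition holds automatically. So the demodulable instances are described by the disjunction, over all sides $s$ of literals of $C$, of the formulas
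\[
 \bigvee_{f}\exists\bar z\,\Bigl(f(\bar z)=s\land\bigvee_i\Red_R(z_i)\Bigr)
 \;\lor
 \bigvee_{(l\approx r)\in R}\exists\bar y\,\bigl(l=s\land C\succ(l\approx r)\bigr).
\]
The comparison of clauses is a Boolean combination of comparisons of terms. The formula is therefore guarded, and Corollary~\ref{cor:guarded} applies.\qed
\end{proof}

\section{Related work}

Comon~\cite{Comon90} and Nieuwenhuis~\cite{Nie93} solve LPO constraints by arranging the subterms of a constraint in a chain. Our frames are ground versions of these chains. Their methods choose the terms that fill the gaps of a chain freely, which is no longer possible when these terms must be irreducible or lie in a regular language. Korovin and Voronkov~\cite{KV} reduce KBO constraints to arithmetic by eliminating weight classes from the top, bounding the runs of the weight-zero symbol, and counting terms of a given weight. Lemmas~\ref{lem:separate} and~\ref{lem:regular} follow their plan, with ordered sequences of states in place of counts. Zhang, Sipma and Manna~\cite{ZSM} decide the first-order theory of KBO, without regular or irreducibility predicates.

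Without an order, decidability is known for ground reducibility~\cite{Plaisted,CJ}, for the theory of encompassment~\cite{CCD}, and for equational formulas with membership constraints~\cite{CD}. The distinction between nearby equalities and collisions, and the idea of turning collisions into new candidates in Lemma~\ref{lem:down}, come from Comon and Jacquemard~\cite{CJ}. Sunflowers play the role of the independent sets used for disequality constraints by Godoy and Gim\'enez~\cite{GG}.

Two known results limit extensions of Theorem~\ref{thm:main}. The $\exists^*\forall^*$ theory of an LPO can be undecidable even for a total precedence~\cite{CT}, so Corollary~\ref{cor:guarded} fails for arbitrary first-order redundancy formulas. Ground reducibility is undecidable for ordered rewriting~\cite{CNNR}, so we read irreducibility as referring to an ordinary rewrite system. We make no claim about the confluence of ordered rewriting, which is also mentioned in~\cite{RTA89}.

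Skipping inferences with reducible terms is an old idea. It underlies blocking and prime superposition~\cite{BD,KMN}, and more recently reducibility constraints~\cite{HKRV}. Our contribution is an exact joint test of irreducibility and ordering conditions over all ground instances.

\section{Conclusion}

Ordering constraints remain decidable when they are combined with irreducibility by arbitrary finite rewrite systems and with regular tree languages, for both LPO and KBO. This settles RTA Problem~89 and gives partial redundancy a decidable language that includes reducibility.

Our bounds are far too large for direct use, and we have not implemented the procedures. The problem is EXPTIME-hard, since it contains the complement of ground reducibility~\cite{CJ}, and its exact complexity is open. We have also not treated constraints that require a term to be reducible by a non-left-linear system.

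\end{document}
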